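\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rr}{\mathscr{R}}

\title{Polar coding for interference networks\\ by staggered time sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Wang and \c Sa\c so\u glu that polar codes achieve the capacity region of the two-user compound multiple-access channel. The polar blocks are staggered so that each receiver can time-share between its own corner points by delaying one sender. One layer of pairwise sums then aligns the good symbols. The only polarization result used is the point-to-point one. A shift-and-add rule gives the extension to interference networks and the Han--Kobayashi inner bound.
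\end{abstract}

\section{Introduction}

When several senders share a medium, a receiver often does best by decoding signals that were not meant for it. A code is then read by several receivers and must suit all of them. This is an obstacle for polar codes, whose good indices depend on the channel and on the order in which the senders are decoded.

The basic example is the two-user interference channel, a memoryless channel $P(y,z|x,w)$. Two senders encode independent uniform messages into the inputs $X$ and $W$. Receiver $Y$ wants the first message and receiver $Z$ the second. A rate pair is achievable if it is approached by codes whose error probability tends to zero. In the inner bound of Han and Kobayashi~\cite{HK}, each message has a part that both receivers decode. The coding problem is therefore that of a \emph{compound} multiple-access channel (MAC), where one code must work over two MACs.

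Wang and \c Sa\c so\u glu~\cite{WS} solved this problem with polar codes, in two steps. First, Ar\i kan's monotone chain rules~\cite{Ari12} reach any point of each MAC region. They require their own rate-approximation and polarization theorems, which \cite{WS} extends to more senders by induction. Second, the alignment method of Hassani and Urbanke~\cite{HU} is applied recursively, one sender at a time, to reconcile the receivers. Mahdavifar et al.~\cite{MELK} gave another proof of the first step. Zheng et al.~\cite{ZLCT} kept monotone chain rules and used chaining for the second. Outside polar coding, sliding-window superposition coding~\cite{SWSC} reaches the Han--Kobayashi bound by splitting the inputs into layers and sending codewords diagonally across layers and blocks.

Here we prove the main theorem of~\cite{WS} without the theorems on monotone chain rules, without recursion, and without layers. We use ordinary time sharing between corner points. By itself this fails for a compound MAC: coding each block for the worse receiver gives an average of minima, where a minimum of averages is wanted. The loss disappears once symbols from blocks with different decoding orders can be combined. We arrange this by one fixed staggering of the blocks, in which each receiver selects its time-sharing proportion by choosing a delay.

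The staggering builds on the staircase of~\cite{HU}, from which we also take the pairing of symbols within a column. Staggered transmission with receiver-dependent decoding orders appears in~\cite{SWSC}. Our network construction is a form of chaining with forward and backward decoding~\cite{HU,YB}, and its peeling order resembles ZigZag decoding~\cite{SG}. What we add is the use of these devices to make corner points sufficient, together with a pattern of shifts that serves all receivers in one step. We first recall the two standard facts that are needed.

\section{Preliminaries}

All alphabets are finite. Let $\F$ be the field of prime order $r$, and take logarithms to base $r$. The binary setting of~\cite{WS} is $r=2$. Fix $0<\beta<1/2$; a smaller $\beta$ only weakens the statements below. We write $[a:b]=\{a,\dots,b\}$.

\subsection{Point-to-Point Polarization (\cite{Ari09,AT,STA})}

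For $N$ a power of two, let $G_N$ be Ar\i kan's polar matrix over $\F$. The \emph{polar transform} of $X^N$ is the vector $U^N$ with $X^N=U^NG_N$.

\begin{proposition}[\cite{Ari09,AT,STA}]
\label{prop:polar}
Let $(X_i,Y_i)$ be i.i.d.\ copies of a pair $(X,Y)$ with $X$ uniform on $\F$. As $N\to\infty$, the fraction of indices $i\in[1:N]$ with
\[
H(U_i|Y^N,U^{i-1})<2^{-N^\beta}
\]
tends to $I(X;Y)$. The posteriors of $U_i$ given $(Y^N,U^{i-1})$ can be computed successively in $O(N\log N)$ operations in all.
\end{proposition}

This is often stated for error probabilities. The form above follows by Fano's inequality, starting from a slightly larger $\beta$. In the other direction, guessing the most likely value of a symbol with conditional entropy $h$ fails with probability at most $h\ln r$, because $1-x\le-\ln x$.

\subsection{Corner Points of a MAC (\cite{Edm,TH})}
\label{sec:corner}

Consider a MAC with independent inputs $X_j$, $j\in\Ac$, and output $Y$. Its region is the set of nonnegative tuples with
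\begin{equation}
\label{eq:mac}
\sum_{j\in\Jc}R_j\le I(X_\Jc;Y,X_{\Ac\setminus\Jc})
\quad\text{for all }\Jc\subseteq\Ac .
\end{equation}
The \emph{dominant face} is the part with equality for $\Jc=\Ac$. Each ordering of the senders gives a \emph{corner point}, whose $j$th coordinate is the mutual information between $X_j$ and the output together with the inputs preceding $j$. The region is a polymatroid. Hence each of its points is dominated coordinatewise by a point of the dominant face, and this face is the convex hull of the corner points. For two senders, these are evident properties of the pentagon.

\section{Two-user Compound MAC}

Let $P_Y(y|x,w)$ and $P_Z(z|x,w)$ be two MACs. For $p=p(q)p(x|q)p(w|q)$, let $\Rr_Y(p)$ and $\Rr_Z(p)$ be their regions~\eqref{eq:mac}, with all terms conditioned on $Q$. The compound capacity region is the union over $p$ of $\Rr_Y(p)\cap\Rr_Z(p)$.

As in~\cite{WS}, each sender transforms $M/N$ polar blocks by sums of symbols from different blocks. Call the resulting sequences $\tilde U^M$ and $\tilde V^M$. A \emph{monotone permutation} $S^{2M}$ is a merge of these two sequences that keeps the order of each. Its rates for receiver $Y$ are
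\[
R_j^Y=\frac1M\sum_{i:\ S_i\text{ belongs to sender }j}I(S_i;Y^M|S^{i-1}).
\]
Let $\Gc_Y^{(j)}$ be the set of symbols $S_i$ of sender $j$ for which
\[
I(S_i;Y^M|S^{i-1})>1-2^{-N^\beta}.
\]
A second monotone permutation $T^{2M}$ of the same sequences defines $R_j^Z$ and $\Gc_Z^{(j)}$ for receiver $Z$.

\subsection{Uniform Independent Inputs}
\label{sec:uniform}

Let $X$ and $W$ be independent and uniform on $\F$, and let $Q$ be constant. The dominant face of $\Rr_Y(p)$ consists of the points
\begin{align*}
C^Y(\lambda)={}&\lambda\,\bigl(I(X;Y),\,I(W;Y,X)\bigr)\\
&+(1-\lambda)\bigl(I(X;Y,W),\,I(W;Y)\bigr)
\end{align*}
with $0\le\lambda\le1$. Define $C^Z(\lambda)$ likewise. Fix powers of two $b$, $m$, $N$ and integers $a_Y,a_Z\in[0:b]$.

\emph{Staggering.}
Divide $M=bmN$ channel uses into blocks of length $N$, indexed by $(s,t)\in[1:b]\times[1:m]$. In block $(s,t)$, let $U^N$ and $V^N$ be the polar transforms of the two inputs. Give $U_i$ and $V_i$ the \emph{label} $(s,i)$, and assign them the times
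\[
\operatorname{time}(U_i)=t+i+2sN,\qquad \operatorname{time}(V_i)=t+i .
\]
A \emph{column} is the set of all symbols of one sender that have a given time. It contains at most one symbol from each block and at most one with each label. Call it \emph{full} if it contains all $bN$ labels. For either sender, the offsets added to $t$ differ by less than $2bN$, so there are at least $m-2bN$ full columns.

\emph{Decoding orders.}
Receiver $Y$ adds the delay $(2a_Y+1)N$ to the times of sender~2. It then visits all columns in order of time, breaking ties in favor of sender~1. In block $(s,t)$, the times of $U^N$ fill $t+2sN+[1:N]$, and those of $V^N$ now fill $t+(2a_Y+1)N+[1:N]$. The receiver therefore meets the symbols of this block in the order
\begin{equation}
\label{eq:order}
(U^N,V^N)\ \text{ if } s\le a_Y,\qquad
(V^N,U^N)\ \text{ if } s>a_Y .
\end{equation}

For a symbol $A$, let $h_Y(A)$ be its entropy given the outputs of its block and the symbols preceding it in~\eqref{eq:order}. Call $A$ \emph{good for $Y$} if $h_Y(A)<2^{-N^\beta}$. This depends only on its sender and label. Let $g_j^Y$ be the number of labels of sender $j$ that are good for $Y$. By~\eqref{eq:order}, the entropies $h_Y$ are those of Proposition~\ref{prop:polar} for the channels $X\to Y$ and $W\to(Y,X)$ if $s\le a_Y$, and for $W\to Y$ and $X\to(Y,W)$ otherwise. Thus, with $b$ and $a_Y$ fixed,
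\begin{equation}
\label{eq:count}
\frac{g_j^Y}{bN}\to C_j^Y(a_Y/b)\qquad\text{as }N\to\infty .
\end{equation}
The same definitions and limit apply to $Z$, with $a_Z$ in place of $a_Y$.

\emph{Pairing.}
In each full column, form as many disjoint pairs $(A,B)$ as possible with $A$ good only for $Y$ and $B$ good only for $Z$. Replace each pair by $(A+B,B)$. Fix an order within every column in which each $A+B$ precedes its $B$. Listing each sender's columns by time gives $\tilde U^M$ and $\tilde V^M$. Listing all columns as visited by $Y$ and by $Z$ gives $S^{2M}$ and $T^{2M}$. Both are monotone, since a delay does not reorder the columns of a sender.

\begin{proposition}
\label{prop:pair}
For $j=1,2$,
\begin{itemize}
\item[(i)] $R_j^Y=C_j^Y(a_Y/b)$ and $R_j^Z=C_j^Z(a_Z/b)$,
\item[(ii)] $|\Gc_Y^{(j)}\cap\Gc_Z^{(j)}|\ge(m-2bN)\min\{g_j^Y,g_j^Z\}$.
\end{itemize}
\end{proposition}

\begin{proof}
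The $S_i$ are independent and uniform, so
\[
I(S_i;Y^M|S^{i-1})=1-H(S_i|Y^M,S^{i-1}).
\]
Pairing is invertible within a column, so it does not affect conditioning on earlier columns. The blocks are independent and a column meets each at most once. Hence, given $Y^M$ and the earlier columns, the original symbols $A$ of a column are independent, with conditional entropies $h_Y(A)$. The same holds for $Z$.

(i) By the chain rule, the terms $I(S_i;Y^M|S^{i-1})$ of a column sum to $\sum_A(1-h_Y(A))$ over its original symbols. Regroup these terms by blocks. By~\eqref{eq:order} and the chain rule, a block contributes $NC_j^Y(1)$ to sender $j$ if $s\le a_Y$, and $NC_j^Y(0)$ otherwise. Averaging gives the claim for $Y$, and $Z$ is treated in the same way.

(ii) A symbol that is good for both receivers is unpaired, and it lies in $\Gc_Y^{(j)}\cap\Gc_Z^{(j)}$ because conditioning reduces entropy. The second member $B$ of a pair lies in $\Gc_Z^{(j)}$ for the same reason. If $B=S_i$, then $S^{i-1}$ contains $A+B$, so
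\[
H(B|Y^M,S^{i-1})=H(A|Y^M,S^{i-1})\le h_Y(A)<2^{-N^\beta}.
\]
Thus $B$ lies in $\Gc_Y^{(j)}$ too. If $c$ labels are good for both receivers, each full column therefore contributes at least
\[
c+\min\{g_j^Y-c,\,g_j^Z-c\}=\min\{g_j^Y,g_j^Z\}
\]
symbols to the intersection.
\end{proof}

\subsection{Arbitrary Inputs}
\label{sec:inputs}

A general $p$ is handled by Gallager's mapping~\cite[p.~208]{Gal}, as in~\cite{STA,WS}. For each $q$, choose maps $x(\cdot,q)$ and $w(\cdot,q)$ on $\F$ that carry the uniform distribution to within $1/r$ of $p(x|q)$ and $p(w|q)$ at every letter. Draw $Q$ independently for each channel use and reveal it to all parties. This gives a memoryless channel with independent uniform inputs $X',W'\in\F$ and outputs $(Y,Q)$ and $(Z,Q)$. Given $Q$, the inputs are independent and act only through $X=x(X',Q)$ and $W=w(W',Q)$. Therefore
\[
I(X';Y,Q,W')=I(X;Y,W|Q),
\]
and likewise for the other terms that define the regions and their corner points. Measured in bits, these terms tend to their values under $p$ as $r\to\infty$.

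If every bound in~\eqref{eq:mac} changes by at most $\eta$, replacing each $R_j$ by $(R_j-\eta)^+$ keeps a tuple in the region. So a large fixed $r$ makes the loss as small as desired. Once a code has small error probability on average over $Q^M$, a suitable value of $Q^M$ can be fixed in advance. The reduction works unchanged for more senders and receivers, and for channels that depend on $q$.

\subsection{Main Result}

We state the theorem for the inputs of Section~\ref{sec:uniform}. For general $p$ it is applied to the channel of Section~\ref{sec:inputs}, whose dominant faces are arbitrarily close to those of $p$.

\begin{theorem}
\label{thm:mac}
Let $\epsilon>0$ and $(I_1,I_2)\in\Rr_Y(p)\cap\Rr_Z(p)$. Let $J^Y$ and $J^Z$ be any points of the two dominant faces that dominate $(I_1,I_2)$. For all large $N$ there are $M=2^kN$ and monotone permutations $S^{2M}$ and $T^{2M}$ such that, for $j=1,2$,
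\begin{itemize}
\item[(i)] $|R_j^Y-J_j^Y|<\epsilon$ and $|R_j^Z-J_j^Z|<\epsilon$,
\item[(ii)] $|\Gc_Y^{(j)}\cap\Gc_Z^{(j)}|/M>\min\{R_j^Y,R_j^Z\}-\epsilon$.
\end{itemize}
Successive cancellation along $S^{2M}$ and $T^{2M}$ achieves rates above $I_j-2\epsilon$ on both channels, with complexity $O(M\log N)$ and error probability tending to zero as $N\to\infty$.
\end{theorem}

\begin{proof}
Assume $\epsilon<1$ and take a power of two $b>1/\epsilon$. The corner points lie in $[0,1]^2$, so we can choose $a_Y$ and $a_Z$ with $C^Y(a_Y/b)$ and $C^Z(a_Z/b)$ within $1/b$ of $J^Y$ and $J^Z$ in each coordinate. Let $m$ be the least power of two with $m\ge4bN/\epsilon$. Proposition~\ref{prop:pair} gives (i), and also
\[
\frac{|\Gc_Y^{(j)}\cap\Gc_Z^{(j)}|}{M}\ge\frac{\min\{g_j^Y,g_j^Z\}}{bN}-\frac\epsilon2 .
\]
With~\eqref{eq:count}, this gives (ii) for large $N$.

Send information on $\Gc_Y^{(j)}\cap\Gc_Z^{(j)}$, and freeze all other symbols to uniform values known to the receivers. By the conditional independence within a column, the posterior of each $S_i$ is obtained from the point-to-point posteriors of at most two blocks. The complexity is thus $O(M\log N)$. A union bound over the first error shows that each receiver fails with probability at most $2M2^{-N^\beta}\ln r$. This tends to zero because $M=O(N^2)$. Some fixed choice of frozen values makes the sum of the two error probabilities no larger than its average.
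\end{proof}

In \cite[Theorem~1]{WS}, part (i) is written as
\begin{equation}
\label{eq:two}
\bigl|\min\{R_j^Y,R_j^Z\}-I_j\bigr|<\epsilon,\qquad j=1,2 .
\end{equation}
Theorem~\ref{thm:mac} gives the lower bound in~\eqref{eq:two} at every point. It gives both bounds whenever $(I_1,I_2)$ is the coordinatewise minimum of some $J^Y$ and $J^Z$. This includes every maximal point of $\Rr_Y(p)\cap\Rr_Z(p)$, since that minimum lies in both regions.

At the remaining points, \eqref{eq:two} is false for small $\epsilon$ under any construction. Indeed, the chain rule always places $R^Y$ and $R^Z$ on the dominant faces, which are compact. For example, $Y=Z=(X,W)$ forces $R^Y=R^Z=(1,1)$, although $(0,0)$ is in the region. The theorem thus yields~\eqref{eq:two} wherever it is true. Lower rates are obtained by freezing surplus symbols.

Our $k$ grows with $N$, which the statement in~\cite{WS} allows. It can also be held fixed, by a second polarization stage as in~\cite{Ari12,SW}. Fix one large $N$, take $N'$ independent copies of the construction, and apply the polar transform across the copies of each symbol. The rates do not change. By Proposition~\ref{prop:polar}, each symbol of $\Gc_Y^{(j)}\cap\Gc_Z^{(j)}$ yields at least $(1-2\cdot2^{-N^\beta}-o(1))N'$ symbols that are good for both receivers at threshold $2^{-(N')^\beta}$. So (i) and (ii) hold with $N'$ in place of $N$, at length $MN'$ with $M$ fixed.

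\section{Interference Networks}

Consider a memoryless network $P(y_1,\dots,y_L|x_1,\dots,x_K)$ in which receiver $l$ decodes the senders in a set $\Ac_l$, and every sender is decoded by some receiver. For $p=p(q)\prod_jp(x_j|q)$, let $\Rr(p)$ be the set of rate tuples that satisfy~\eqref{eq:mac} for each pair $(\Ac_l,Y_l)$, with all terms conditioned on $Q$. Taking the union over sets $\Ac_l$ that contain the desired messages gives the random coding region of~\cite{BEK}, which is the region achieved in~\cite{WS}.

Fix $(R_1,\dots,R_K)\in\Rr(p)$. By Section~\ref{sec:inputs}, we may assume that the inputs are uniform on $\F$ and that $Q$ is constant. We design a time-sharing code for each receiver separately, and then add these codes with shifts.

\subsection{Time Sharing for a $K$-user MAC}

A \emph{frame} consists of $b$ blocks of length $N$. Put $n=bN$, and let $U_j\in\F^n$ be the concatenation of the polar transforms of sender $j$ in these blocks.

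\begin{proposition}
\label{prop:frame}
Let $\epsilon>0$ and $d_j=\lceil n(R_j-\epsilon)^+\rceil$. There is a power of two $b$ such that, for all large $N$ and every $l$, there are sets $\Ic_{lj}\subseteq[1:n]$ of size $d_j$, $j\in\Ac_l$, with the following property. If $U_1,\dots,U_K$ are independent and uniform, then $(U_j:j\in\Ac_l)$ can be recovered from $Y_l^n$ and the entries of each $U_j$, $j\in\Ac_l$, outside $\Ic_{lj}$. This takes $O(n\log N)$ operations and fails with probability at most $Kn2^{-N^\beta}\ln r$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:corner}, $(R_j:j\in\Ac_l)$ is dominated by a convex combination of corner points. For large $b$, its weights can be rounded to multiples of $1/b$ with a loss below $\epsilon/2$ in every coordinate, for every $l$. Assign the corresponding orderings to the $b$ blocks in these proportions.

In each block, decode the senders in the assigned order. Sender $j$ sees a point-to-point channel whose output is $Y_l$ together with the preceding inputs. By Proposition~\ref{prop:polar}, it has at least $d_j$ good indices in the frame when $N$ is large. Let $\Ic_{lj}$ consist of $d_j$ of them, and apply the union bound.
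\end{proof}

\subsection{Adding the Receivers' Codes}

Let $m>L^2$ be a power of two, and use $m^2$ frames indexed by $t\in[1:m]^2$. The message of sender $j$ consists of pieces $\mu_j(v)\in\F^{d_j}$, indexed by
\[
v\in\Vc=[1:m-L]\times[1:m-L^2].
\]
Put $\mu_j(v)=0$ for $v\notin\Vc$. Let $E_{lj}\colon\F^{d_j}\to\F^n$ write its argument in the positions $\Ic_{lj}$ and zeros elsewhere, with $E_{lj}=0$ if $j\notin\Ac_l$. Let $D_j(t)\in\F^n$ be independent uniform dithers known to all parties. In frame $t$, sender $j$ uses
\begin{equation}
\label{eq:add}
U_j(t)=D_j(t)+\sum_{l=1}^LE_{lj}\,\mu_j(t-\sigma_l),\qquad\sigma_l=(l,l^2).
\end{equation}

Receiver $l$ treats the points $v\in\Vc$ in increasing order of $\phi_l(v)=v_2-2lv_1$, breaking ties arbitrarily. To find $\mu_j(v)$ for all $j\in\Ac_l$, it reads frame $t=v+\sigma_l\in[1:m]^2$. For $l'\ne l$,
\[
\phi_l(t-\sigma_{l'})=\phi_l(v)-(l-l')^2<\phi_l(v).
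\]
So every term of~\eqref{eq:add} other than $E_{lj}\mu_j(v)$ is already known, and the receiver knows $U_j(t)$ outside $\Ic_{lj}$. It recovers $U_j(t)$ by Proposition~\ref{prop:frame}, subtracts the known terms, and reads off $\mu_j(v)$.

\begin{theorem}
\label{thm:net}
For every $(R_1,\dots,R_K)\in\Rr(p)$ and $\epsilon>0$ there is a $k$ such that, for all large $N$, the code above has length $M=2^kN$, rates at least $R_j-2\epsilon$, complexity $O(M\log M)$, and error probability at most $2^{-M^\beta}$.
\end{theorem}

\begin{proof}
Assume $\epsilon<1$, and fix a power of two $m\ge2L^2/\epsilon$. Then $M=m^2bN$. Since $R_j\le1$, the rate of sender $j$ is
\[
\frac{d_j|\Vc|}{nm^2}\ge(R_j-\epsilon)^+\Bigl(1-\frac{2L^2}{m}\Bigr)\ge R_j-2\epsilon .
\]
Use Proposition~\ref{prop:frame} with some $\beta'\in(\beta,1/2)$. The dithers make all $U_j(t)$ independent and uniform, so the proposition applies in every frame. A receiver's first error can occur only in a frame whose decoder fails when given the true entries outside the sets $\Ic_{lj}$. The total error probability is therefore at most $LKM2^{-N^{\beta'}}\ln r$. As $M/N$ is fixed, this is below $2^{-M^\beta}$ for large $N$. Fix dithers that do at least as well as the average. Each frame costs $O(n\log N)$ operations.
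\end{proof}

\subsection{Han--Kobayashi Inner Bound}

For an interference channel $P(y_1,y_2|x_1,x_2)$, choose auxiliary inputs $V_1,\dots,V_4$ that are independent given $Q$, and maps $x_1(v_1,v_2,q)$ and $x_2(v_3,v_4,q)$. This defines a network with four senders. Take $\Ac_1=\{1,2,3\}$ and $\Ac_2=\{2,3,4\}$. The Han--Kobayashi region~\cite{HK} consists of the pairs $(R_1+R_2,R_3+R_4)$ with $(R_1,\dots,R_4)\in\Rr(p)$, over all such choices. Theorem~\ref{thm:net} achieves each of these pairs.

\subsection{Superposition Coding for Broadcast Channels}

For a broadcast channel $P(y_1,y_2|x)$, independent auxiliary inputs and a map $x(v_1,v_2)$ define a network with two senders. Apply Theorem~\ref{thm:net} to the four choices of decoding sets with $1\in\Ac_1$ and $2\in\Ac_2$. Their union is the region of Cover's superposition coding under optimal decoding~\cite{WSBK}.

\section{Discussion}

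The compound MAC theorem and its network consequences follow from point-to-point polarization and time sharing. The two constructions are independent of each other. The first keeps each sender's symbols in the same order at both receivers, as monotone permutations require. The second lets the receivers visit the frames in different orders, and by itself proves all the achievability results, including the one for the compound MAC.

Aligning the receivers one at a time multiplies the blocklength at each step. The rule~\eqref{eq:add} needs only $O(L^4/\epsilon^2)$ frames for any number of senders, although the length of a frame still depends on the network. Our results are asymptotic. At short lengths, time sharing can be inferior to joint polarization of the senders~\cite{MELK}, and we claim no advantage there.

\end{document}
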